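# A short proof of the Gelfand-type duality for commutative von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pavlov proved that commutative von Neumann algebras are dual to each of the following: (1) compact strictly localizable enhanced measurable spaces; (2) measurable locales; (3) hyperstonean locales; (4) hyperstonean spaces. We give a short proof that assumes only Stone duality, Gelfand duality, and textbook analysis. The theorems on liftings, point maps, and unions of negligible sets that the original proof imports are proved here as well. The main new step is an averaging argument for the last of these, which removes both the case distinction and the partition theorem from Fremlin's proof.

**Contents**

1. Introduction
2. Stone-type dualities
3. Measurable locales and commutative von Neumann algebras
4. Point-set measure theory
5. Measurable spaces and measurable locales
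6. References

## 1. Introduction

Gelfand duality [1941] recovers compact Hausdorff spaces and their maps from algebras of continuous functions. For commutative von Neumann algebras, the corresponding description of objects dates from 1951. Dixmier [1951.a] characterized their spectra, and Segal [1951.b] related them to localizable measure spaces. Morphisms are more delicate, because a homomorphism between algebras of equivalence classes of functions has no evident reason to come from a map of points. Pavlov [2020] identified a category of measurable spaces in which it does. We reprove his main theorem.

**Theorem 1.1** (Pavlov [2020, Theorem 1.1]). These five categories are equivalent:

- $\mathsf{CSLEMS}$: compact strictly localizable enhanced measurable spaces, with premaps modulo weak equality almost everywhere (Definitions 4.1 and 4.2);
- $\mathsf{HStonean}$: hyperstonean spaces, with open continuous maps (Definition 2.3);
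- $\mathsf{HStoneanLoc}$: hyperstonean locales, with open maps (Definition 2.3);
- $\mathsf{MLoc}$: measurable locales, with all maps of locales (Definition 2.2);
- $\mathsf{CVNA}^{\rm op}$: the opposite of the category of commutative von Neumann algebras and normal $*$-homomorphisms (Definition 3.1).

More precisely, each of the following pairs of functors is an adjoint equivalence:
$$\Omega:\mathsf{HStonean}\rightleftarrows\mathsf{HStoneanLoc}:\mathrm{Sp},\qquad \mathrm{COpen}:\mathsf{HStoneanLoc}\rightleftarrows\mathsf{MLoc}:\mathrm{Ideal},$$
$$\mathrm{ProjLoc}:\mathsf{CVNA}^{\rm op}\rightleftarrows\mathsf{MLoc}:\mathrm L^\infty,\qquad \mathrm{ML}:\mathsf{CSLEMS}\rightleftarrows\mathsf{MLoc}:\mathrm{Spec}.$$

*Proof.* This is the conjunction of Theorems 2.6, 3.7, and 5.6. ∎

The proof in [2020] takes three substantial results from Fremlin's treatise: the lifting theorem [2002, 341Q], the realization of homomorphisms by point maps [2002, 343B], and a lemma on unions of negligible sets [2003, 451Q]. It also takes several theorems on preduals from Sakai [1971.b]. We assume none of these. There are three simplifications.

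The first concerns the lemma on unions, which is Proposition 4.5 below. It says that a nonnegligible set in a compact space cannot be partitioned into negligible pieces all of whose unions are measurable. Such a partition would give a measure on all subsets of the index set. Fremlin excludes an atomless part of this measure using nonmeasurable sets of reals, and excludes atoms using a partition theorem for normal ultrafilters. We treat the whole measure at once, with one Radon–Nikodym derivative and one application of Zorn's lemma. The passage to the index set and the choice of compact sets in its tails are Fremlin's, and the use of a least cardinal goes back to Ulam [1930]. We do not know an earlier source for the rest of the argument. Related results appear in Fremlin [1981.a], Koumoullis [1981.b], and Kupka–Prikry [1984].

The second is to prove directly that $\mathrm{ML}$ is fully faithful. A single construction then replaces the separate constructions of the unit and its inverse. Measurable images, essential measures, and the verification of triangle identities are no longer needed.

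The third is to study von Neumann algebras in the form $C(S)$, where one weak* compactness argument gives both the topology of $S$ and the normality of functionals in the predual. This replaces Sakai's theorems, the decomposition theory of valuations, and the completions of vector lattices used in [2020].

The other ingredients are known arguments in shortened form. Section 2 is due in substance to Stone [1937] and Dixmier [1951.a], and the measurable structure on a Stone space to Loomis [1947] and Sikorski [1948]. The facts about preduals in Section 3 go back to Dixmier and Grothendieck [1955], and the use of balls to control the order is Sakai's [1971.b, §1.7]. Blecher, Goldstein, and Labuschagne [2021] give a thorough recent account of that part of the duality. The lifting theorem is due to von Neumann [1931] and Maharam [1958]. Our proof of it is the usual induction over $\sigma$-algebras; compare Ionescu Tulcea [1961], Traynor [1974], and Fremlin [2002, §341]. The point map in Proposition 5.5 is chosen as in [2002, 343B].

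### Plan of the paper

Section 2 compares the three topological categories, and Section 3 adds von Neumann algebras. Section 4, which contains the main work, proves two propositions about measurable spaces. Section 5 deduces the last equivalence from them.

### Prerequisites

We use the Hahn–Banach, Banach–Alaoglu, and Urysohn theorems, and the following standard facts.

- **Stone duality** (Johnstone [1982, §§II.3–II.4]). The pairs $(\Omega,\mathrm{Sp})$ and $(\mathrm{COpen},\mathrm{Ideal})$ are adjoint equivalences between Stone spaces, Stone locales, and the opposite of the category of Boolean algebras. Stone spaces are the compact Hausdorff spaces with a base of clopen sets, and Stone locales are the regular coherent locales. The four functors take open sets, points, compact opens, and ideals, respectively. In particular, $\mathrm{COpen}(\Omega S)$ is the algebra of clopen subsets of $S$.
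- **Gelfand duality.** The functor $S\mapsto C(S)$ is a contravariant equivalence from compact Hausdorff spaces to commutative unital C*-algebras.
- **Finite measures.** We use the Radon–Nikodym theorem, the duality $L^1(\mu)^*=L^\infty(\mu)$, and Lévy's theorem [1991, Theorem 14.2]. The last says that if $\Sigma_n$ is an increasing sequence of $\sigma$-algebras and $E\in\sigma(\bigcup_n\Sigma_n)$, then $\mathbb E(\chi_E\mid\Sigma_n)\to\chi_E$ almost everywhere.
- **Adjoint equivalences** (Mac Lane [1971.a, §IV.4]). If $F$ is fully faithful and $G$ is a functor in the opposite direction, then any natural isomorphism $FG\to\mathrm{id}$ is the counit of an adjoint equivalence.

### Conventions

We work in ZFC. Algebras and homomorphisms are unital, and the zero algebra is allowed. A Boolean homomorphism is *complete* if it preserves all suprema, or equivalently all directed suprema, or equivalently all infima. The notation $a_t\uparrow a$ means that $(a_t)$ is a directed family with supremum $a$. Symmetric difference is written $\oplus$, and *rare* means nowhere dense.

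## 2. Stone-type dualities

### Locales and valuations

A *frame* is a complete lattice in which finite meets distribute over arbitrary joins. Frame maps preserve these operations, and *locales* form the opposite category. A map of locales is *open* if its frame map also preserves all infima and the Heyting implication. We write $\neg a$ for $a\to0$.

**Definition 2.1.** A *valuation* on a frame is a monotone map $\nu$ to $[0,\infty)$ with $\nu(0)=0$ and $\nu(a)+\nu(b)=\nu(a\vee b)+\nu(a\wedge b)$. It is *faithful* if it vanishes only at $0$, and *continuous* if $a_t\uparrow a$ implies $\nu(a_t)\to\nu(a)$. It is *normal* if it is continuous and $\nu(\neg\neg a)=\nu(a)$ for all $a$.

**Definition 2.2.** A complete Boolean algebra is *localizable* if each nonzero element has nonzero value under some continuous valuation. Such algebras, regarded as locales, form the full subcategory $\mathsf{MLoc}$ of *measurable locales*. Its morphisms are thus complete homomorphisms in the opposite direction.

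A continuous valuation on a complete Boolean algebra has a largest null element, and it is faithful below the complement of that element. So localizability means equivalently that $1$ is the supremum of the elements below which there is a faithful continuous valuation.

**Definition 2.3.** A Stone locale is *Stonean* if $\neg a\vee\neg\neg a=1$ for all $a$. It is *hyperstonean* if, in addition, each nonzero open has nonzero value under some normal valuation. A Stone space $S$ is Stonean or hyperstonean if $\Omega S$ is. The morphisms of $\mathsf{HStoneanLoc}$ and $\mathsf{HStonean}$ are the open maps.

Thus $S$ is Stonean precisely when closures of open sets are open, and then $\neg\neg U=\overline U$.

### Hyperstonean duality

**Lemma 2.4.** Let $S$ be a Stone space with algebra of clopen sets $B$. Then $S$ is Stonean if and only if $B$ is complete. In that case $\sup_t a_t=\overline{\bigcup_t a_t}$, closure is a frame map $\Omega S\to B$, and $S$ is hyperstonean if and only if $B$ is localizable.

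*Proof.* Every open set $U$ is a union of clopen sets $a_t$. Their upper bounds in $B$ are the clopen sets containing $\overline U$, and these have intersection $\overline U$. So $\sup_t a_t$ exists exactly when $\overline U$ is open, and then equals $\overline U$.

Suppose $S$ is Stonean. Closure preserves suprema by this formula. It preserves finite meets because, for open $U$ and $V$, the set $\overline U$ is open and so $\overline U\cap\overline V\subset\overline{\overline U\cap V}\subset\overline{U\cap V}$.

By the formula for suprema, a normal valuation on $\Omega S$ restricts to a continuous valuation on $B$. Conversely, a continuous valuation $\nu$ on $B$ extends to the normal valuation $U\mapsto\nu(\overline U)$. Every nonempty open set contains a nonempty clopen set, so the last assertion follows. ∎

**Lemma 2.5.** For a continuous map $f:S\to T$ of Stonean spaces, the following are equivalent:

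1. $f$ is open;
2. $\Omega f$ is open;
3. the homomorphism $f^{-1}$ between the algebras of clopen sets is complete.

*Proof.* (1)⇒(2). Infima and implications of open sets are given by $\operatorname{int}\bigcap_tU_t$ and $\operatorname{int}(V\cup U^c)$. Preimage under an open continuous map commutes with interior.

(2)⇒(3). In a Stonean space the interior of a closed set is clopen. So infima of clopen sets can be computed in the frame of open sets.

(3)⇒(1). For clopen $a\subset S$, the compact set $f(a)$ is the intersection of the clopen sets $b$ with $a\subset f^{-1}b$. Their infimum $b_0$ also satisfies $a\subset f^{-1}b_0$, by (3). Hence $f(a)=b_0$ is open. ∎

**Theorem 2.6.** Stone duality restricts to adjoint equivalences $\mathsf{HStonean}\rightleftarrows\mathsf{HStoneanLoc}\rightleftarrows\mathsf{MLoc}$.

*Proof.* The three subcategories are closed under isomorphisms. Their objects correspond by Lemma 2.4, and their morphisms by Lemma 2.5. ∎

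### Measurable sets in a hyperstonean space

**Lemma 2.7.** Let $S$ be hyperstonean, with algebra of clopen sets $B$. Let $N$ consist of the meager sets, and $M$ of the sets that differ from an open set by a meager set.

1. Every member of $N$ is rare.
2. $M$ is a $\sigma$-algebra and $B\to M/N$ is an isomorphism. Every member of $M\setminus N$ contains a nonempty clopen set.
3. There is a partition of $S$ into sets $S_i\in M$ such that a set $E$ lies in $M$ (respectively $N$) if and only if every $E\cap S_i$ does. Each $S_i$ carries a finite measure $\mu_i$ whose null sets are exactly its subsets in $N$.

*Proof.* (1) Let $R_1,R_2,\dots$ be rare and let $a\in B$ be nonzero. Choose a continuous valuation with $\nu(a)>0$. The clopen subsets of $a$ that miss $R_n$ form a directed family with supremum $a$. So one of them, $a_n$, has $\nu(a\setminus a_n)\le3^{-n}\nu(a)$. Then $\nu(\inf_na_n)\ge\nu(a)/2$, so $\inf_na_n$ is a nonempty clopen subset of $a$ missing $\bigcup_nR_n$.

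(2) An open set differs from its closure by a rare set. So $M$ consists of the sets $a\oplus R$ with $a$ clopen and $R$ rare. This gives closure under complements, and closure under countable unions follows from the definition. Nonempty open sets are not rare, so $a$ is unique. If $a\ne\emptyset$, then $a\oplus R$ contains the nonempty open set $a\setminus\overline R$.

(3) Take a maximal disjoint family of nonempty clopen sets $S_i$, each having a faithful continuous valuation $\nu_i$ below it. Their union is dense by localizability. Put $\mu_i(E)=\nu_i([E])$ for measurable $E\subset S_i$. This is countably additive because $M\to M/N$ preserves countable suprema. Add the rare remainder as one more piece, with the zero measure.

If every $E\cap S_i$ is rare, so is $E$, since every nonempty open set meets one of the clopen pieces. Consequently, if every $E\cap S_i$ differs from a clopen set $a_i\subset S_i$ by a rare set, then $E$ differs from $\bigcup_ia_i$ by a rare set. The converse implications are clear. ∎

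## 3. Measurable locales and commutative von Neumann algebras

### Preduals

**Definition 3.1.** A *predual* of a C*-algebra $A$ is a closed subspace $P\subset A^*$ for which evaluation $A\to P^*$ is an isometric isomorphism. A *von Neumann algebra* is a C*-algebra that has a predual. A $*$-homomorphism $\pi:A\to A'$ is *normal* if $P'\circ\pi\subset P$ for some preduals $P$ and $P'$. The commutative von Neumann algebras and normal $*$-homomorphisms form $\mathsf{CVNA}$.

Let $S$ be Stonean, with algebra of clopen sets $B$. For $\omega\in C(S)^*$ and $a\in B$, write $\omega(a)=\omega(\chi_a)$. Call $\omega$ *normal* if $a_t\uparrow a$ implies $\omega(a_t)\to\omega(a)$.

**Lemma 3.2.** Let $S$ be compact Hausdorff and let $P$ be a predual of $C(S)$. Then $S$ is hyperstonean and every member of $P$ is normal.

*Proof.* The interval $[0,1]$ is the intersection of the closed discs containing it. So $Q=\{x\in C(S):0\le x\le1\}$ is an intersection of closed balls, and is therefore weak* compact.

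Let $U$ be open and let $(x_t)$ be a directed family in $Q$ with pointwise supremum $\chi_U$. Let $p\in Q$ be a weak* cluster point of this net. Each weak* closed set $x_t+Q$ contains a tail of the net, so $p\ge x_t$. Hence $p=1$ on $\overline U$. If $y\in Q$ equals $1$ on $U$, the net lies in $y-Q$, so $p\le y$. By Urysohn's lemma, $p=0$ outside $\overline U$. Thus $\chi_{\overline U}$ is continuous and is the weak* limit of $(x_t)$.

Every open $U$ admits such a family, namely all members of $Q$ vanishing outside $U$. So closures of open sets are open. By regularity the clopen sets form a base, and $S$ is Stonean. Taking $x_t=\chi_{a_t}$ shows that every $\omega\in P$ is normal.

Let $|\omega|(a)$ be the supremum of $\sum_k|\omega(b_k)|$ over finite clopen partitions $(b_k)$ of $a$. This is a valuation bounded by $\|\omega\|$. It is continuous because $a_t\uparrow a$ implies $\sum_k|\omega(b_k\wedge a_t)|\to\sum_k|\omega(b_k)|$. If $a\ne0$, some $\omega\in P$ has $\omega(a)\ne0$, and then $|\omega|(a)>0$. Hence $B$ is localizable. ∎

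**Lemma 3.3.** If $S$ is hyperstonean, then $C(S)$ has exactly one predual, the space of all normal functionals.

*Proof.* Use the notation of Lemma 2.7. The map from $C(S)$ to bounded $M$-measurable functions modulo $N$ is isometric, since nonempty open sets are not in $N$. Its image contains the simple functions, so it is onto. By Lemma 2.7(3), its target is the $\ell^\infty$-product of the spaces $L^\infty(\mu_i)$. This is the dual of the $\ell^1$-sum $V$ of the spaces $L^1(\mu_i)$. Thus $V$ is a predual, and its members are normal by Lemma 3.2.

Conversely, let $\omega$ be normal. Then $E\mapsto\omega([E])$ is a complex measure on $M$ that vanishes on $N$ and has total variation at most $\|\omega\|$. Its densities $g_i\in L^1(\mu_i)$ on the sets $S_i$ therefore form an element of $V$. Normality gives
$$\omega(a)=\sum_i\omega(a\wedge[S_i])=\sum_i\int_{a\cap S_i}g_i\,d\mu_i\qquad(a\in B).$$
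The functions $\chi_a$ span a dense subspace of $C(S)$, so $\omega\in V$.

By Lemma 3.2, any predual is now a closed subspace of $V$. It separates the points of $V^*=C(S)$, so it equals $V$ by Hahn–Banach. ∎

**Lemma 3.4.** Let $S$ and $T$ be hyperstonean. A $*$-homomorphism $\pi:C(T)\to C(S)$ is normal if and only if its restriction $\varphi$ to projections is complete.

*Proof.* By Lemma 3.3, $\pi$ is normal if and only if $a_t\uparrow a$ implies $\omega(\varphi a_t)\to\omega(\varphi a)$ for every normal $\omega$ on $C(S)$. This net always converges to $\omega(\sup_t\varphi a_t)$, and normal functionals separate points. So the condition says exactly that $\sup_t\varphi a_t=\varphi a$. ∎

### The two functors

**Definition 3.5.** The functor $\mathrm{ProjLoc}$ sends a commutative von Neumann algebra to its Boolean algebra of projections. For a measurable locale $B$, let $\mathrm L^\infty(B)$ be the $*$-algebra of maps of locales $B\to\mathbb C$ that factor through a bounded open set, with the operations induced by those of $\mathbb C$. Morphisms act by restriction and by precomposition, respectively.

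The functor $\mathrm{ProjLoc}$ takes values in $\mathsf{MLoc}$ by Lemmas 3.2 and 3.4. The next lemma, together with Lemmas 3.3 and 3.4, shows that $\mathrm L^\infty$ takes values in $\mathsf{CVNA}^{\rm op}$.

**Lemma 3.6.** If $S$ is the Stone space of a measurable locale $B$, then $C(S)\cong\mathrm L^\infty(B)$, naturally in $B$.

*Proof.* Send $g\in C(S)$ to the frame map $U\mapsto\overline{g^{-1}U}$. This is precomposition with the map of locales $B\to\Omega S$ from Lemma 2.4, so it respects the algebra operations. It is natural because preimage under an open continuous map commutes with closure.

It is injective. Indeed, if $g(s)\ne g'(s)$, choose disjoint open neighborhoods $U\ni g(s)$ and $U'\ni g'(s)$. The frame map of $g$ sends $U$ and $U'$ to disjoint sets, the first of which contains $s$. The frame map of $g'$ sends $U'$ to a set containing $s$. So the two frame maps differ.

For surjectivity, let $h:\Omega\mathbb C\to B$ be a frame map with $h(\Delta)=1$ for a bounded open set $\Delta$. For each $s\in S$ there is a point $g(s)\in\mathbb C$ such that $s\in h(U)$ for all open $U\ni g(s)$. Otherwise finitely many open sets $U$ with $s\notin h(U)$ would cover $\overline\Delta$, contradicting $h(\Delta)=1$. Thus $g^{-1}U\subset h(U)$ for every open $U$.

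If $W$ is open and $\overline W\subset U$, then $h(W)$ misses $h(\mathbb C\setminus\overline W)$, which contains $g^{-1}(\mathbb C\setminus\overline W)$. Hence $g^{-1}W\subset h(W)\subset g^{-1}U$. These sets $W$ cover $U$, so $g^{-1}U=\bigcup_Wh(W)$. This set is open and has closure $\sup_Wh(W)=h(U)$. So $g$ is continuous and is sent to $h$. ∎

**Theorem 3.7.** The functors $\mathrm{ProjLoc}$ and $\mathrm L^\infty$ form an adjoint equivalence.

*Proof.* By Lemma 3.2, every commutative von Neumann algebra is isomorphic to $C(S)$ for a hyperstonean $S$. By Gelfand and Stone duality, the $*$-homomorphisms between two such algebras correspond bijectively to the Boolean homomorphisms between their projections. So $\mathrm{ProjLoc}$ is fully faithful by Lemma 3.4. The projections of $C(S)$ are the clopen sets, so Lemma 3.6 gives a natural isomorphism $\mathrm{ProjLoc}\circ\mathrm L^\infty\cong\mathrm{id}$. ∎

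## 4. Point-set measure theory

### Enhanced measurable spaces

**Definition 4.1.** An *enhanced measurable space* $X$ is a set with a $\sigma$-algebra $M_X$ of *measurable* sets and a family $N_X\subset M_X$ of *negligible* sets. The family $N_X$ contains $\emptyset$ and is closed under countable unions and arbitrary subsets.

A *premap* $f:X\to Y$ is a function defined on a conegligible subset of $X$, under which measurable sets have measurable preimages and negligible sets have negligible preimages. Two premaps $f$ and $g$ are *weakly equal almost everywhere* if $f^{-1}E\oplus g^{-1}E\in N_X$ for every $E\in M_Y$. Morphisms are equivalence classes of premaps under this relation.

**Definition 4.2.** A measurable set is *$\sigma$-finite* if it carries a *faithful* finite measure, meaning one whose null sets are exactly its negligible subsets. We take such measures to be positive, passing to the total variation if necessary.

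A space $X$ is *strictly localizable* if it has a partition into $\sigma$-finite sets $X_i$ such that a set $E$ is measurable (respectively negligible) whenever every $E\cap X_i$ is.

A space $X$ is *compact* if there is a family $\mathcal K\subset M_X$ with two properties:

- every subfamily of $\mathcal K$ with the finite intersection property has nonempty intersection;
- every nonnegligible measurable set contains a nonnegligible member of $\mathcal K$.

The spaces that are both compact and strictly localizable form $\mathsf{CSLEMS}$.

**Lemma 4.3** (Exhaustion). In a finite measure space, any family of measurable sets has a countable subfamily whose union contains each member up to a null set.

*Proof.* The supremum of the measures of countable unions is attained. Take a subfamily that attains it. ∎

**Lemma 4.4.** If $X$ is strictly localizable, then $M_X/N_X$ is localizable. For any family of measurable sets $E_t$, the class $\sup_t[E_t]$ has a representative $E\subset\bigcup_tE_t$ such that each $E\cap X_i$ is covered by countably many of the $E_t$.

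*Proof.* On each $X_i$, apply exhaustion to the sets $E_t\cap X_i$. Let $E$ be the union over $i$ of the resulting countable unions. Measurability and negligibility are tested on each $X_i$, so $E$ is measurable and $[E]$ is the least upper bound of the $[E_t]$.

Let $\mu_i$ be a faithful finite measure on $X_i$. The valuation $[H]\mapsto\mu_i(H\cap X_i)$ is continuous, since on $X_i$ every supremum is that of a countable subfamily. These valuations vanish simultaneously only at $0$. ∎

### Unions of negligible sets

**Proposition 4.5.** Let $X\in\mathsf{CSLEMS}$, and let $f:D\to I$ be a function from a subset $D\subset X$ to a set $I$. Suppose that $f^{-1}J$ is measurable for every $J\subset I$, and that every fiber of $f$ is negligible. Then $D$ is negligible.

*Proof.* It suffices to treat each $D\cap X_i$, so we consider only $\sigma$-finite $D$. Suppose there is such a counterexample, and choose one with $\kappa=|I|$ least. Then $\kappa$ is uncountable, and we identify $I$ with the set of ordinals below $\kappa$. Let $\mu$ be a faithful probability measure on $D$. Put $\nu(J)=\mu(f^{-1}J)$, a probability measure on all subsets of $\kappa$. Then
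$$\text{a union of fewer than $\kappa$ sets of $\nu$-measure zero has $\nu$-measure zero.}\tag{1}$$
Otherwise, after making the sets disjoint, their preimages would give a counterexample with a smaller index set.

In particular, sets of cardinality less than $\kappa$ are $\nu$-null. So for each $\alpha<\kappa$ the set $\{f>\alpha\}$ is nonnegligible, and we can choose a nonnegligible $K_\alpha\in\mathcal K$ inside it. For measurable $H\subset D$, put
$$J(H)=\{\alpha<\kappa:\mu(H\cap K_\alpha)>0\},\qquad\lambda(H)=\int_\kappa\mu(H\cap K_\alpha)\,d\nu(\alpha).$$
The integral makes sense because every function on $\kappa$ is measurable. It defines a nonzero measure $\lambda$ with
$$\lambda(H)\le\mu(H)\,\nu(J(H)).$$
The density $d\lambda/d\mu$ is at least some $c>0$ on some nonnegligible measurable set $G$. Therefore
$$\nu(J(H))\ge c\quad\text{for every nonnegligible measurable }H\subset G.\tag{2}$$

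For finite $F\subset\kappa$, put $G_F=G\cap\bigcap_{\alpha\in F}K_\alpha$. By Zorn's lemma, choose a maximal $T\subset\kappa$ such that $G_F$ is nonnegligible for every finite $F\subset T$. By compactness, the sets $K_\alpha$ with $\alpha\in T$ have a common point $x$. Every $\alpha\in T$ satisfies $\alpha<f(x)$, so $|T|<\kappa$. Consider
$$J_\infty=\bigcap_{F\subset T\text{ finite}}J(G_F).$$
Any member of $J_\infty$ could be added to $T$. By maximality $J_\infty\subset T$, and so $\nu(J_\infty)=0$.

On the other hand, the sets $J(G_F)$ are directed downward and have measure at least $c$, by (2). So every countable intersection of them has measure at least $c$. By exhaustion, applied to their complements, one such intersection is contained in every $J(G_F)$ up to a null set. There are fewer than $\kappa$ sets $F$, so (1) gives $\nu(J_\infty)\ge c$. This is a contradiction. ∎

### Liftings

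**Proposition 4.6.** Let $X$ be strictly localizable. One can assign to each point $x$ of a conegligible set $X'$ an ultrafilter $u_x$ of $M_X/N_X$ in such a way that, for every class $a$, the set $\theta(a)=\{x\in X':a\in u_x\}$ is a representative of $a$.

*Proof.* Suppose first that $X$ has a faithful probability measure. Consider $\sigma$-algebras $\Sigma$ with $N_X\subset\Sigma\subset M_X$. A *lifting* on $\Sigma$ is a family $(u_x)_{x\in X}$ of ultrafilters of $\Sigma$, none containing a negligible set, such that
$$\text{for each }E\in\Sigma,\text{ we have }E\in u_x\text{ for almost every }x\in E.\tag{L}$$
Applying (L) also to $X\setminus E$ shows that $\{x:E\in u_x\}$ differs from $E$ by a negligible set. So it suffices to find a lifting on $M_X$.

Any family of filters that satisfies (L) and contains no negligible set extends to a lifting: enlarge each filter to an ultrafilter containing all conegligible sets.

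Order the pairs $(\Sigma,u)$ by inclusion of the $\sigma$-algebras and of each ultrafilter. There is at least one pair, with $\Sigma$ generated by $N_X$ and each $u_x$ consisting of the conegligible sets.

*Chains have upper bounds.* If every countable subset of a nonempty chain is bounded within the chain, take unions. Otherwise the chain has a cofinal increasing sequence $(\Sigma_n,u^n)$. Let $\Sigma=\sigma(\bigcup_n\Sigma_n)$, put $p_n^E=\mathbb E(\chi_E\mid\Sigma_n)$, and define
$$F_x=\bigl\{E\in\Sigma:\text{for each }k\ge1,\ \{p_n^E>1-1/k\}\in u_x^n\text{ for all large }n\bigr\}.$$
This is a filter, because $p_n^E$ is monotone in $E$ and $p_n^{E\cap E'}\ge p_n^E+p_n^{E'}-1$ almost everywhere. It contains no negligible set. It contains each $u_x^m$, since $p_n^E=\chi_E$ for $E\in\Sigma_m$ and $n\ge m$.

Fix $E\in\Sigma$. By Lévy's theorem, $p_n^E(x)\to1$ for almost every $x\in E$. Applying (L) to the countably many sets $\{p_n^E>1-1/k\}$ gives $E\in F_x$ for almost every $x\in E$. So $(F_x)$ extends to a lifting that bounds the chain.

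*A maximal pair has $\Sigma=M_X$.* Given $E\in M_X$, consider the $\sigma$-algebra
$$\Sigma'=\{(P\cap E)\cup(Q\setminus E):P,Q\in\Sigma\}.$$
Let $F_x$ be the filter of $\Sigma'$ generated by $u_x$ and whichever of $E$ and $X\setminus E$ contains $x$. If this filter contains a negligible set, call $x$ *exceptional* and use the filter generated by $u_x$ alone.

By exhaustion, among the sets $Z\in\Sigma$ with $Z\cap E$ negligible there is a largest one, up to negligible sets. An exceptional $x\in E$ has $Z\in u_x$, and almost every point with $Z\in u_x$ lies in $Z$. So the exceptional points of $E$ form a negligible set. The same holds for $X\setminus E$.

Consequently almost every $x\in P\cap E$ has $P\cap E\in F_x$, and likewise for $Q\setminus E$. Thus $(F_x)$ satisfies (L) and extends to a lifting on $\Sigma'$. Maximality gives $E\in\Sigma$. Zorn's lemma now provides a lifting on $M_X$.

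For general $X$, let $X'$ be the union of the nonnegligible pieces $X_i$, and choose a lifting $u^i$ on each of them. For $x\in X_i$, put $u_x=\{[E]:E\cap X_i\in u^i_x\}$. This has the required property because negligibility is tested on each piece. ∎

## 5. Measurable spaces and measurable locales

### From locales to spaces

**Definition 5.1.** For a measurable locale $B$, let $\mathrm{Spec}(B)$ be its Stone space $\mathrm{Sp}(\mathrm{Ideal}\,B)$ with the families $M$ and $N$ of Lemma 2.7. A morphism is sent to the class of the corresponding map of Stone spaces.

**Lemma 5.2.** This defines a functor $\mathrm{Spec}:\mathsf{MLoc}\to\mathsf{CSLEMS}$.

*Proof.* Lemma 2.7(3) gives strict localizability. Lemma 2.7(2) gives compactness, with $\mathcal K$ the family of clopen sets. The maps of Stone spaces in question are open by Lemma 2.5. Preimages of rare sets under open continuous maps are rare, so these maps are premaps. ∎

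### From spaces to locales

**Definition 5.3.** For $X\in\mathsf{CSLEMS}$, put $\mathrm{ML}(X)=M_X/N_X$. A morphism $f:X\to Y$ is sent to the map of locales given by $\varphi[E]=[f^{-1}E]$.

**Lemma 5.4.** This defines a functor $\mathrm{ML}:\mathsf{CSLEMS}\to\mathsf{MLoc}$.

*Proof.* By Lemma 4.4, it only remains to show that the Boolean homomorphism $\varphi$ is complete. Let $(Y_j)_{j\in I}$ be a partition of $Y$ as in Definition 4.2. Given sets $E_t\in M_Y$, let $E$ be the representative of $\sup_t[E_t]$ from Lemma 4.4. Choose $D\subset f^{-1}E$ representing $\varphi[E]\setminus\sup_t\varphi[E_t]$.

Each $D\cap f^{-1}E_t$ is negligible. Each $D\cap f^{-1}Y_j$ is covered by countably many of these sets, so it is negligible too. Every union of pieces $Y_j$ is measurable. Hence Proposition 4.5 applies to the function $D\to I$ sending $x$ to the index of the piece that contains $f(x)$. It shows that $D$ is negligible, so $\varphi[E]=\sup_t\varphi[E_t]$. ∎

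### The equivalence

**Proposition 5.5.** The functor $\mathrm{ML}$ is fully faithful.

*Proof.* Faithfulness is the definition of weak equality almost everywhere.

For fullness, let $\varphi:M_Y/N_Y\to M_X/N_X$ be a complete homomorphism. Let $\mathcal K$ witness the compactness of $Y$, and take $X'$, $u_x$, and $\theta$ from Proposition 4.6. For $x\in X'$, consider the sets $K\in\mathcal K$ with $\varphi[K]\in u_x$. Any finite intersection $H$ of them, including $H=Y$, has $\varphi[H]\in u_x$ and so is nonempty. Choose a point $f(x)\in Y$ lying in all of them. Then
$$\theta(\varphi[K])\subset f^{-1}K\qquad(K\in\mathcal K).$$

Let $E\in M_Y$. Every nonnegligible measurable subset of $E$ contains a nonnegligible member of $\mathcal K$, so $[E]=\sup\{[K]:K\in\mathcal K,\ K\subset E\}$. Hence $\varphi[E]$ is the supremum of the corresponding classes $\varphi[K]$, each of which has a representative inside $f^{-1}E$. By Lemma 4.4, $f^{-1}E$ contains a representative of $\varphi[E]$.

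The same argument for $Y\setminus E$ shows that $f^{-1}E$ is contained in a representative of $\varphi[E]$. Subsets of negligible sets are measurable, so $f^{-1}E$ is measurable and has class $\varphi[E]$. In particular, it is negligible when $E$ is. Thus $f$ is a premap inducing $\varphi$. ∎

**Theorem 5.6.** The functors $\mathrm{ML}$ and $\mathrm{Spec}$ form an adjoint equivalence.

*Proof.* By Lemma 2.7(2), sending a clopen set to its class is an isomorphism $B\cong\mathrm{ML}(\mathrm{Spec}\,B)$. It is natural because morphisms act by preimage on both sides. Since $\mathrm{ML}$ is fully faithful, this isomorphism gives the counit of an adjoint equivalence. ∎
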